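\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Chol}{\mathcal{C}_{\rm hol}}

\title[Multiplicities of the holomorphic discrete series]
{Multiplicities of the holomorphic discrete series by one symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

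\begin{document}

\begin{abstract}
We give a short proof of Paradan's theorem that quantization commutes with
reduction for every admissible restriction of a holomorphic discrete series
representation to a compact connected subgroup. The coadjoint orbit is cut
along the center of the maximal compact subgroup. The cut is the product of a
flag manifold and a projective space, and the theorem follows from the compact
case and the Borel--Weil theorem.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and statement of the results}

Harish-Chandra \cite{HC} realized the holomorphic discrete series of a simple
Lie group $G$ in spaces of holomorphic sections over certain coadjoint orbits
$\Ocal_\Lambda$. Let $K$ be a maximal compact subgroup of $G$, and $H\subset K$
a compact connected subgroup. The main theorem of Paradan's paper \cite{P08}
says that the $H$-multiplicities of such a representation, when they are all
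finite, are the Riemann--Roch numbers of the symplectic reductions of
$\Ocal_\Lambda$ by $H$. Our purpose is to prove this theorem, in the same
generality, by a simpler method: see Theorem \ref{theo:main}.

For compact manifolds, the principle ``quantization commutes with reduction''
of Guillemin and Sternberg \cite{GS} is a theorem of Meinrenken and
Meinrenken--Sjamaar \cite{M,MS}. The difficulty here is that $\Ocal_\Lambda$ is
not compact. In \cite{P08}, the case $H=K$ is settled by computing the index of
a transversally elliptic symbol in two ways. The passage from $K$ to $H$ then
uses the restriction theorem for formal geometric quantization \cite{P09}, which
rests on wonderful compactifications and on a singular version of the compact
theorem. The extension to reductive subgroups in \cite{P15} also uses
transversally elliptic operators, and the general theorem of Ma and Zhang
\cite{MZ} is likewise a result of non-compact index theory. Deltour \cite{D13}
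proved, by a non-compact Moser argument, that $\Ocal_\Lambda$ is
symplectomorphic to the product of a compact orbit and a vector space. With
this one can bypass the index computation of \cite{P08}, but the quantization of
that non-compact product under $H$ remains to be computed.

We use none of these non-compact results. The proof has two steps.
\begin{enumerate}
\item The central circle of $K$ commutes with every subgroup $H$. Cutting
$\Ocal_\Lambda$ along this circle, at a high level $N$, leaves a given compact
reduced space unchanged. The cut is a smooth projective variety, and its
quantization is the part of degree at most $N$ of the representation. So the
compact theorem applies directly to $H$.
\item An elementary inequality for the moment map, together with the
Hilbert--Mumford criterion, shows that finiteness of the multiplicities forces
the reduced spaces to be compact.
\end{enumerate}

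The tools are not new. Symplectic cutting is due to Lerman \cite{L}; see
\cite{BGL} for its K\"ahler version. It was applied to Riemann--Roch numbers in
\cite{DGMW,M}, and non-abelian cuts were used to approximate non-compact
quantizations by Weitsman \cite{We} and Paradan \cite{P09}. The variety that we
obtain was used by Deltour \cite{D12}, as a compactification of
$\Ocal_\Lambda$, to study its Kirwan polyhedron. The second step uses the
monotonicity of the moment map along one-parameter subgroups, which goes back to
Kempf and Ness \cite{KN}. For the relations between admissibility, invariant
polynomials and properness, see \cite{Ko,DV,P09,P08}. What we add is the
observation that the central cut alone is enough, for all $H$ at once, and the
direct proof of properness.

The paper \cite{P08} also extends its main theorem to certain non-holomorphic
discrete series. Our method needs the central circle, and we do not treat that
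extension.

\subsection{The holomorphic discrete series}\label{sec:setting}

Let $G$ be a connected real simple Lie group with finite center, and
$\ggot=\kgot\oplus\pgot$ the Cartan decomposition attached to $K$. We assume
that $G/K$ is Hermitian. Thus there is an element $z_o$ in the center of $\kgot$
such that $\pgot_\C=\pgot^+\oplus\pgot^-$, with $\ad(z_o)=\pm i$ on
$\pgot^\pm$. The Killing form gives $K$-invariant Euclidean norms on $\kgot$,
$\pgot$ and their duals. It also identifies the symmetric algebra $S(\pgot^+)$
with the algebra of polynomial functions on $\pgot^-$.

Fix a maximal torus $T\subset K$, with weight lattice $\wedge^*\subset\tgot^*$
and Weyl chamber $\tgot^*_+$. The algebra $\tgot$ acts on the root space
$\ggot_\alpha$ by $i\alpha$. Let $\Rgot_c$ be the set of roots of $\kgot_\C$,
and $\Rgot_n^+$ the set of roots of $\pgot^+$. Put
$$
\Chol:=\{\xi\in\tgot^*_+\ \vert\ (\xi,\beta)>0
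\text{ for all }\beta\in\Rgot_n^+\}.
$$
Throughout the paper $\Lambda\in\wedge^*\cap\Chol$. The coadjoint orbit
$\Ocal_\Lambda=G\cdot\Lambda\simeq G/K_\Lambda$ is a K\"ahler manifold. Its
symplectic form is the Kirillov--Kostant--Souriau form $\Omega$, and its complex
structure $J$ is the $G$-invariant one whose holomorphic tangent space at
$\Lambda$ is
\begin{equation}\label{eq:J}
\pgot^-\oplus\sum_{\alpha\in\Rgot_c,\ (\alpha,\Lambda)>0}\ggot_\alpha .
\end{equation}
It is prequantized by $\Lcal_\Lambda=G\times_{K_\Lambda}\C_\Lambda$. The moment
maps $\Phi_K$ and $\Phi_H$ are the projections of
$\Ocal_\Lambda\subset\ggot^*$ to $\kgot^*$ and $\hgot^*$.

We write $V^K_\Lambda$ and $V^H_\mu$, $\mu\in\widehat H$, for the irreducible
representations with highest weights $\Lambda$ and $\mu$. Let $\rho_n$ be the
half-sum of $\Rgot_n^+$, and $\beta_{\min}$ the lowest weight of $\pgot^+$.

\begin{theo}[Harish-Chandra \cite{HC}]\label{theo:HC}
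The Hilbert space $\Qcal_G(\Ocal_\Lambda)$ of square integrable holomorphic
sections of $\Lcal_\Lambda$ is non-zero if and only if
$(\Lambda-2\rho_n,\beta_{\min})\geq 0$. In that case it is an irreducible
representation of $G$, and its $K$-finite vectors form the $K$-module
$V^K_\Lambda\otimes S(\pgot^+)$.
\end{theo}

These representations make up the holomorphic discrete series.

\subsection{The main result}

A representation of $H$ is \emph{admissible} if all its multiplicities are
finite. When $\Phi_H$ is proper, each reduced space
$(\Ocal_\Lambda)_\mu=\Phi_H^{-1}(H\cdot\mu)/H$, $\mu\in\widehat H$, is compact.
It may be singular, but it has a Riemann--Roch number
$\Qcal((\Ocal_\Lambda)_\mu)\in\Z$, which we recall in Section
\ref{sec:compact}.

\begin{theo}\label{theo:main}
Let $\Lambda\in\wedge^*\cap\Chol$, and let $H\subset K$ be a compact connected
subgroup. The restriction of $V^K_\Lambda\otimes S(\pgot^+)$ to $H$ is
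admissible if and only if $\Phi_H:\Ocal_\Lambda\to\hgot^*$ is proper. In that
case
$$
V^K_\Lambda\otimes S(\pgot^+)\big\vert_H
=\sum_{\mu\in\widehat H}\Qcal\big((\Ocal_\Lambda)_\mu\big)\,V^H_\mu .
$$
In particular, if a holomorphic discrete series representation
$\Qcal_G(\Ocal_\Lambda)$ has an admissible restriction to $H$, then every
$V_\mu^H$ occurs in it with multiplicity $\Qcal((\Ocal_\Lambda)_\mu)$.
\end{theo}

The last sentence is the main theorem of \cite{P08}. It follows from the rest of
the statement, because by Theorem \ref{theo:HC} the space
$\Qcal_G(\Ocal_\Lambda)$ is the Hilbert sum of the $K$-modules
$V^K_\Lambda\otimes S^n(\pgot^+)$, $n\geq 0$.

\section{Quantization commutes with reduction}

We first recall the compact theorem. We then derive Theorem \ref{theo:main} from
two propositions, which are proved in Sections \ref{sec:cut} and
\ref{sec:proper}.

\subsection{The compact case}\label{sec:compact}

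Our sign conventions are those of \cite{P08}. If $H$ acts on a manifold $M$ and
$X\in\hgot$, we put $VX(m)=\frac{d}{dt}e^{-tX}\cdot m\vert_{t=0}$. A
prequantized Hamiltonian $H$-manifold $(M,\Omega,\Phi,\Lcal)$ carries an
equivariant Hermitian line bundle $\Lcal$, with an invariant Hermitian
connection $\nabla$, such that
\begin{equation}\label{eq:kostant}
\iota(VX)\Omega=-d\langle\Phi,X\rangle,\qquad \nabla^2=-i\Omega,\qquad
L(X)-\nabla_{VX}=i\langle\Phi,X\rangle .
\end{equation}
Here $L(X)$ is the action of $X$ on sections. An almost complex structure $J$ is
\emph{compatible} if $\Omega(\cdot,J\cdot)$ is a Riemannian metric.

When $M$ is compact, its quantization $\Qcal_H(M)\in R(H)$ is the equivariant
index of the Dolbeault--Dirac operator with coefficients in $\Lcal$, for any
invariant compatible $J$. It depends on $\Lcal$ only as a smooth equivariant
line bundle. If $J$ is integrable and $\Lcal$ is holomorphic, it is the
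equivariant holomorphic Euler characteristic. If the action extends to $K$, then
$\Qcal_H(M)=\Qcal_K(M)\vert_H$ by definition.

Suppose only that $\Phi$ is proper, and let $\mu\in\widehat H$. If $\mu$ is a
regular value, $\Qcal(M_\mu)$ is the Riemann--Roch number of the symplectic
orbifold $M_\mu=\Phi^{-1}(\mu)/H_\mu$ with coefficients in
$(\Lcal\vert_{\Phi^{-1}(\mu)}\otimes\C_{-\mu})/H_\mu$. In general it is defined
by a partial desingularization, performed in an arbitrarily small invariant
neighborhood of $\Phi^{-1}(H\cdot\mu)$ \cite[Section 2]{MS}. So the definition
is \emph{local}: $\Qcal(M_\mu)$ is determined by the restriction of
$(\Omega,\Phi,\Lcal)$ to any invariant neighborhood of
$\Phi^{-1}(H\cdot\mu)$. It is zero if this set is empty.

\begin{theo}[{\cite{M}, \cite[Corollary 2.11]{MS}}]\label{theo:QR}
If $M$ is a compact prequantized Hamiltonian $H$-manifold, then
$\Qcal_H(M)=\sum_{\mu\in\widehat H}\Qcal(M_\mu)\,V_\mu^H$.
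\end{theo}

\subsection{Proof of Theorem \ref{theo:main}}

Consider the $K$-invariant function
$$
f:=\langle\Phi_K-\Lambda,z_o\rangle:\Ocal_\Lambda\longrightarrow\R .
$$

\begin{prop}\label{prop:cut}
For every integer $N\geq1$ there is a compact prequantized Hamiltonian
$K$-manifold $(M_N,\Omega_N,\Phi_N,\Lcal_N)$ with the following properties.
\begin{itemize}
\item[(a)] The open set $U_N=\{f<N\}\subset\Ocal_\Lambda$ is isomorphic, as a
prequantized Hamiltonian $K$-manifold, to an open subset of $M_N$. The image of
the complement of this subset under $\Phi_N$ is $\Phi_K(\{f=N\})$.
\item[(b)] $\Qcal_K(M_N)=\bigoplus_{n=0}^N V_\Lambda^K\otimes S^n(\pgot^+)$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:proper}
If $V^K_\Lambda\otimes S(\pgot^+)\vert_H$ is admissible, then $\Phi_H$ is
proper.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
In view of Proposition \ref{prop:proper}, it is enough to assume that $\Phi_H$
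is proper and to compute the multiplicities. Fix $\mu\in\widehat H$. The set
$\Phi_H^{-1}(H\cdot\mu)$ is compact, so it lies in $U_N$ for all large $N$. For
such $N$, property (a) shows that the $H$-moment map of $M_N$ takes no value in
$H\cdot\mu$ outside $U_N$. Hence $U_N$ is a neighborhood of the inverse image of
$H\cdot\mu$ both in $\Ocal_\Lambda$ and in $M_N$. Locality, Theorem
\ref{theo:QR} for the action of $H$ on $M_N$, and property (b) give
$$
\Qcal\big((\Ocal_\Lambda)_\mu\big)=\Qcal\big((M_N)_\mu\big)
=\sum_{n=0}^N\dim\hom_H\big(V_\mu^H,\,V_\Lambda^K\otimes S^n(\pgot^+)\big).
$$
The left side does not depend on $N$. Letting $N\to\infty$, we see that the
multiplicity of $V_\mu^H$ in $V_\Lambda^K\otimes S(\pgot^+)$ is finite and equal
to $\Qcal((\Ocal_\Lambda)_\mu)$.
\end{proof}

\section{Construction of $M_N$ and computation of $\Qcal_K(M_N)$}\label{sec:cut}

This section proves Proposition \ref{prop:cut}.

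\subsection{Coordinates on $\Ocal_\Lambda$}

Let $G_\C$ be the adjoint group of $\ggot_\C$, and let $K_\C$ and $P^\pm$ be its
connected subgroups with Lie algebras $\kgot_\C$ and $\pgot^\pm$. The
exponential map identifies $\pgot^-$ with an open cell of $G_\C/K_\C P^+$. We
use the classical realization of $G/K$; see \cite[Chapter VIII, \S7]{He}, and
\cite{Wo} for the convexity.

\begin{theo}[Borel, Harish-Chandra, Hermann]\label{theo:domain}
The $G$-orbit of the base point of $G_\C/K_\C P^+$ is $G/K$. It is a bounded,
convex, open neighborhood $D$ of $0$ in the cell $\pgot^-$.
\end{theo}

Let $Q\subset K_\C P^+$ be the parabolic subgroup whose Lie algebra is spanned
by $\tgot_\C$, $\pgot^+$ and the $\ggot_\alpha$ with $\alpha\in\Rgot_c$,
$(\alpha,\Lambda)\leq0$. The fiber of $G_\C/Q\to G_\C/K_\C P^+$ over the base
point is the flag manifold $F:=K/K_\Lambda=K\cdot\Lambda$. Since $K$ is
transitive on $F$, the inverse image of $D$ is a single $G$-orbit, namely
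$G/K_\Lambda=\Ocal_\Lambda$. The complex structure induced on it is
(\ref{eq:J}). The map $(v,y)\mapsto\exp(v)\cdot y$ is a $K_\C$-equivariant
biholomorphism from $\pgot^-\times F$ onto the inverse image of the cell. Thus
$$
\Ocal_\Lambda=D\times F\subset\pgot^-\times F
$$
as complex $K$-manifolds, and $\Phi_K(0,y)=y\in K\cdot\Lambda$. In particular
$f(0,y)=0$, because $z_o$ is fixed by $K$.

\subsection{An inequality for the moment map}

For $X\in\kgot$, let $A(X)$ be the operator $i\ad(X)$ on $\pgot^-$. It is
Hermitian, and $A(z_o)={\rm Id}$. We denote by $\pgot^-_X$ the sum of the
eigenspaces of $A(X)$ with strictly positive eigenvalues.

For $m=(v,y)\in\Ocal_\Lambda$, consider the curve
$$
m(t):=\exp(-itX)\cdot m=\big(e^{-tA(X)}v,\ \exp(-itX)\cdot y\big)
$$
in $\pgot^-\times F$. Its velocity is $J\,VX$. As long as it lies in
$\Ocal_\Lambda$, the first relation of (\ref{eq:kostant}) gives
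\begin{equation}\label{eq:monotone}
\frac{d}{dt}\langle\Phi_K(m(t)),X\rangle=-\Omega(VX,J\,VX)\leq0 .
\end{equation}

\begin{lem}\label{lem:ineq}
Let $m=(v,y)\in\Ocal_\Lambda$ and $X\in\kgot$. If $v\in\pgot^-_X$, then
$$
\langle\Phi_K(m),X\rangle\geq-\|\Lambda\|\,\|X\| .
$$
\end{lem}

\begin{proof}
For $a,t>0$ we have
$e^{-ta}=\int_\R e^{-isa}\frac{t\,ds}{\pi(s^2+t^2)}$. Applying this to each
eigencomponent of $v$, we get
$$
e^{-tA(X)}v=\int_\R\big(\exp(sX)\cdot v\big)\,\frac{t\,ds}{\pi(s^2+t^2)} .
$$
This is an average of points of the compact set $K\cdot v\subset D$, so it
belongs to the convex set $D$. Hence $m(t)\in\Ocal_\Lambda$ for all $t\geq0$.
Since $e^{-tA(X)}v\to0$ and $F$ is compact, $m(t)$ has a limit point $(0,\xi)$
as $t\to\infty$, with $\xi\in K\cdot\Lambda$. By (\ref{eq:monotone}),
$\langle\Phi_K(m),X\rangle\geq\langle\xi,X\rangle\geq-\|\Lambda\|\,\|X\|$.
\end{proof}

\begin{coro}\label{coro:f}
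For every $c\in\R$, the set $\{f\leq c\}$ is compact.
\end{coro}

\begin{proof}
The map $\Phi_K$ is proper. Indeed $\Ocal_\Lambda$ is closed in $\ggot^*$, being
a semisimple orbit, and the invariance of the Killing form gives
$\|\xi_\kgot\|^2=\|\Lambda\|^2+\|\xi_\pgot\|^2$ for $\xi\in\Ocal_\Lambda$.

Choose $\varepsilon>0$ such that $A(z_o-Y)$ is positive definite for all
$Y\in\kgot$ with $\|Y\|\leq\varepsilon$. Lemma \ref{lem:ineq} applies to
$X=z_o-Y$ at every point. Taking the supremum over $Y$, we obtain
$\varepsilon\|\Phi_K\|\leq\langle\Phi_K,z_o\rangle
+\|\Lambda\|(\|z_o\|+\varepsilon)$. So $\Phi_K$ is bounded on $\{f\leq c\}$.
\end{proof}

\subsection{The cut}

Let the circle $S^1=\R/2\pi\Z$ act on $\Ocal_\Lambda$ through
$\exp(\theta z_o)$, so that $\theta\cdot(v,y)=(e^{-i\theta}v,y)$. We lift this
action to $\Lcal_\Lambda$ by
$e^{-i\theta\langle\Lambda,z_o\rangle}\exp(\theta z_o)$. The lift is
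$2\pi$-periodic, because $\exp(2\pi z_o)$ is central in $G$ and acts on
$\Lcal_\Lambda$ by $e^{2\pi i\langle\Lambda,z_o\rangle}$. It commutes with $K$,
it is trivial on $\Lcal_\Lambda\vert_F$, and its moment map in
(\ref{eq:kostant}) is $f$.

Let $S^1$ act on $\C$ by $\theta\cdot w=e^{-i\theta}w$. Give $\C$ its standard
K\"ahler form $d\vartheta$, where $\vartheta=\frac12{\rm Im}(\bar w\,dw)$. Let
$\C_{-N}$ be the trivial line bundle on $\C$, with connection $d-i\vartheta$ and
with $S^1$ acting on the fiber by $e^{-iN\theta}$. The group $K$ acts trivially
on these data. The product $\Ocal_\Lambda\times\C$ is then prequantized by
$\Lcal_\Lambda\boxtimes\C_{-N}$, and its $S^1$-moment map is $\Psi-N$, where
$$
\Psi(m,w):=f(m)+\tfrac12|w|^2 .
$$
Put $Z:=\Psi^{-1}(N)$. Let $W:=\pgot^-\oplus\C$, and let $\Sigma\subset W$ be
the unit sphere of a $K$-invariant Hermitian norm. Note that $\theta\in S^1$
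acts on $W$ by the scalar $e^{-i\theta}$.

\begin{lem}\label{lem:sphere}
The integer $N$ is a regular value of $\Psi$, and the radial projection
$$
Z\longrightarrow\Sigma\times F,\qquad
(v,y,w)\longmapsto\Big(\frac{(v,w)}{\|(v,w)\|},\,y\Big),
$$
is a $K\times S^1$-equivariant diffeomorphism.
\end{lem}

\begin{proof}
We have $\Psi=0$ where $(v,w)=0$, so the map is defined. Fix $(v,w)\in\Sigma$
and $y\in F$. Since $D$ is convex, the set of $t>0$ with $tv\in D$ is an
interval $(0,t_0)$, with $t_0\leq\infty$. Put $\psi(t)=\Psi(tv,y,tw)$.

Suppose that $v\neq0$. By (\ref{eq:monotone}) with $X=z_o$, the function
$t\mapsto f(tv,y)$ has a strictly positive derivative. As $t\to t_0$, the point
$(tv,y)$ leaves every compact subset of $D\times F$, so $f(tv,y)\to+\infty$ by
Corollary \ref{coro:f}. If instead $v=0$, then $\psi(t)=t^2|w|^2/2$ with
$w\neq0$. In both cases $\psi'>0$, and $\psi$ increases from $0$ to $+\infty$.
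Each ray therefore meets $Z$ exactly once, and transversally.
\end{proof}

By the lemma, $Z$ is compact and $S^1$ acts freely on it. The symplectic
quotient
$$
M_N:=Z/S^1
$$
is thus a compact Hamiltonian $K$-manifold, with moment map
$\Phi_N([m,w])=\Phi_K(m)$. It is prequantized by
$\Lcal_N:=(\Lcal_\Lambda\boxtimes\C_{-N})\vert_Z/S^1$.

\begin{proof}[Proof of Proposition \ref{prop:cut} (a)]
The $K$-equivariant map $m\mapsto\big(m,\sqrt{2(N-f(m))}\big)$ from $U_N$ to $Z$
induces a diffeomorphism of $U_N$ onto the open subset $\{w\neq0\}$ of $M_N$.
Its second component is real, so it pulls $\vartheta$ back to zero. Hence the
symplectic forms, the moment maps and the line bundles with their connections
correspond. The complement $\{w=0\}$ is $\{f=N\}/S^1$.
\end{proof}

\subsection{Computation of $\Qcal_K(M_N)$}

\begin{proof}[Proof of Proposition \ref{prop:cut} (b)]
Consider the holomorphic submersion
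$$
\Pi(v,y,w):=([v:w],y)\in\Pbb(W)\times F,
$$
defined on the open subset $\{(v,w)\neq0\}$ of $\Ocal_\Lambda\times\C$. By Lemma
\ref{lem:sphere}, it induces a $K$-equivariant diffeomorphism
$M_N\simeq\Pbb(W)\times F$.

We check that the usual complex structure of $\Pbb(W)\times F$ is compatible
with $\Omega_N$. Let $x\in Z$, and let $\eta$ be the value at $x$ of the vector
field generating the $S^1$-action. The kernel of $d\Pi_x$ is the complex line
$\C\eta$. The space $T_xZ$ is the symplectic orthogonal of $\eta$, so
$T_xZ=\R\eta\oplus E$, where $E$ is the Hermitian orthogonal of $\C\eta$. Thus
$(T_{[x]}M_N,\Omega_N)$ is the complex subspace $E$ with the restricted K\"ahler
form. Since $d\Pi_x$ is a complex linear isomorphism on $E$, compatibility
follows.

Next we identify the line bundle. Parallel transport along the segments
$[0,v]\times\{y\}$ gives a $K\times S^1$-equivariant isomorphism between
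$\Lcal_\Lambda$ and the pull-back of $\Lcal_\Lambda\vert_F$, on which $S^1$ acts
trivially. The sections of $(\Sigma\times\C_{-N})/S^1$ are the functions $s$ on
$\Sigma$ such that $s(e^{-i\theta}u)=e^{-iN\theta}s(u)$, so this bundle is
$\mathcal{O}_{\Pbb(W)}(N)$. Hence, as smooth $K$-equivariant line bundles,
$$
\Lcal_N\simeq\mathcal{O}_{\Pbb(W)}(N)\boxtimes\Lcal_\Lambda\vert_F .
$$

Neither factor has higher cohomology. Their spaces of holomorphic sections are
$S^N(W^*)$ and, by the Borel--Weil theorem, $V_\Lambda^K$. Since
$W^*=\pgot^+\oplus\C$, the K\"unneth formula gives
$$
\Qcal_K(M_N)=S^N(\pgot^+\oplus\C)\otimes V_\Lambda^K
=\bigoplus_{n=0}^N V_\Lambda^K\otimes S^n(\pgot^+).\qedhere
$$
\end{proof}

\section{Properness and admissibility}\label{sec:proper}

It remains to prove Proposition \ref{prop:proper}. We use the following form of
the Hilbert--Mumford criterion \cite[Chapter 2, \S1]{MFK}.

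\begin{theo}\label{theo:HM}
Let $v$ be a vector in a finite dimensional representation of the complex
reductive group $H_\C$. If every homogeneous invariant polynomial of positive
degree vanishes at $v$, then there is a one-parameter subgroup
$\lambda:\C^*\to H_\C$ such that $\lambda(t)\cdot v\to0$ as $t\to0$.
\end{theo}

\begin{proof}[Proof of Proposition \ref{prop:proper}]
If $P\in S(\pgot^+)$ were a non-zero homogeneous $H$-invariant of positive
degree, the subspaces $V_\Lambda^K\otimes P^k$, $k\geq0$, would be infinitely
many independent copies of $V_\Lambda^K\vert_H$. This contradicts admissibility.
So Theorem \ref{theo:HM} applies to every $v\in\pgot^-$.

Let $\tgot_H$ be the Lie algebra of a maximal torus of $H$. Every one-parameter
subgroup of $H_\C$ is conjugate to one in the complexification of this torus.
Hence every $v\in\pgot^-$ lies in $H_\C\cdot\pgot^-_X$ for some $X\in\tgot_H$.
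Let $B\subset H_\C$ be a Borel subgroup containing the torus, on whose Lie
algebra the eigenvalues of $i\ad(X)$ are non-negative. Then $B$ preserves
$\pgot^-_X$ and $H_\C=HB$, so $H_\C\cdot\pgot^-_X=H\cdot\pgot^-_X$.

Each $\pgot^-_X$, $X\in\tgot_H$, is a sum of weight spaces of $\tgot_H$, so only
finitely many such subspaces occur. We can therefore choose
$X_1,\ldots,X_r\in\tgot_H$ such that
$$
\pgot^-=\bigcup_{j=1}^r H\cdot\pgot^-_{X_j}.
$$
After rescaling, we may assume that all positive eigenvalues of the $A(X_j)$ are
larger than $1$. Since $A(z_o)={\rm Id}$, we then have
$\pgot^-_{X_j}=\pgot^-_{X_j-z_o}$. Put $c=\max_j\|X_j\|$.

Let $m=(v,y)\in\Ocal_\Lambda$. By the above, there is an $H$-conjugate
$X\in\hgot$ of some $X_j$ such that $v\in\pgot^-_{X-z_o}$. Lemma \ref{lem:ineq},
applied to $X-z_o$, gives
$$
\langle\Phi_K(m),z_o\rangle
\leq\langle\Phi_H(m),X\rangle+\|\Lambda\|\,\|X-z_o\|
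\leq c\,\|\Phi_H(m)\|+\|\Lambda\|\big(c+\|z_o\|\big).
$$
Thus $f$ is bounded above on every set on which $\Phi_H$ is bounded. By
Corollary \ref{coro:f}, the map $\Phi_H$ is proper.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\end{document}
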